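\documentclass[aps,prl,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Ex}{\mathbb E}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Mixed-order depinning and sawtooth limit for receding reaction fronts in disordered flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A reaction front pushed back by a disordered flow freezes into a sawtooth, and is released above a critical flow rate. This is the negative quenched Kardar-Parisi-Zhang class, known from experiments, simulations and phenomenological models. We derive its threshold and its critical geometry rigorously in $1+1$ dimensions, for the quenched KPZ equation and for the eikonal equation at finite slopes, with bounded independent disorder. The threshold is set by the extreme value of the disorder, and the velocity jumps there. The transition is nevertheless of mixed order: the size $\xi$ of the teeth diverges with an essential singularity, and we obtain $\ln\xi$ including its prefactor. On the scale $\xi$ the frozen front converges to the envelope of a Poisson process of wedges with a deterministic slope.
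\end{abstract}

\maketitle

Fronts driven through a random medium can roughen, stop and depin in ways that depend on few microscopic details. Autocatalytic fronts in a porous medium are a versatile example. By changing only the flow rate, Atis \emph{et al.}~\cite{atis} found evidence for three universality classes: the Kardar-Parisi-Zhang (KPZ) class \cite{kpz} for fast fronts, positive quenched KPZ (qKPZ) for slowly advancing fronts, and negative qKPZ for slowly receding ones. Exact solutions describe the first. The second is described through directed percolation \cite{dp} and by field theory \cite{mw}.

This letter concerns the third class. We determine its threshold, the order of its transition and its scaling limit, starting from the equations of motion used in \cite{atis}.

Three kinds of results were available:\\
(i) Simulations of discretized equations show facets, a jump of the velocity and a roughness exponent close to one \cite{jkk,moglia}.\\
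(ii) Szab\'o and Alava \cite{sa} proposed a phenomenological mapping to one layer of polynuclear growth. They describe the transition as having no diverging correlation length, and find that the depth of the first pinning event roughly follows a power of the distance to threshold.\\
(iii) Gueudr\'e \emph{et al.}~\cite{gueudre} solved a stylized model in which every patch of slow flow is a pinning site and the front is straight between such sites.\\
In (ii) and (iii), independent pinning events and straight facets are inputs. Rigorous work on related equations gives pinning at small force \cite{dds} and conditions for ballistic motion \cite{ballistic}. We know of no earlier proof of the critical behavior of negative qKPZ.

The two equations for the height $h(x,t)$ are
\begin{align}
\partial_t h&=\nu\,\partial_x^2h+\tfrac{\lambda}{2}(\partial_xh)^2+\eta(x,h)+f,\qquad \lambda>0,\label{qkpz}\\
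\partial_t h&=\frac{D_m\,\partial_x^2h}{1+(\partial_xh)^2}+V_\chi\sqrt{1+(\partial_xh)^2}+U_y(x,h).\label{eik}
\end{align}
Here $D_m$ is the molecular diffusivity, $V_\chi$ the chemical velocity and $U_y$ the vertical flow. Eq.~(\ref{qkpz}) is the small-slope form of Eq.~(\ref{eik}), an approximation that is doubtful for a sawtooth \cite{atis}. We therefore treat both. For the depth $u=-h$ they are special cases of
\begin{equation}\label{main}
\partial_tu=a(u_x)\,u_{xx}-G(u_x)+\Phi_\delta(x,u),\qquad \Phi_\delta=(1-b\delta)W-\delta,\qquad u(x,0)=0,
\end{equation}
with a disorder $W\ge0$ and a constant $b\geq0$.

For Eq.~(\ref{qkpz}), $a=\nu$, $G(p)=\lambda p^2/2$, $b=0$, $W(x,y)=\eta_{\max}-\eta(x,-y)$ and $\delta=f+\eta_{\max}$. For Eq.~(\ref{eik}), write the adverse flow as $U_y(x,-y)=-|\overline U|\mu(x,y)$, with $\mu_{\min}=\inf\mu>0$. Then $a(p)=D_m/(1+p^2)$, $G(p)=V_\chi(\sqrt{1+p^2}-1)$, $b=1/V_\chi$, $W=V_\chi(\mu/\mu_{\min}-1)$ and $\delta=V_\chi-|\overline U|\mu_{\min}$.

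In general we assume that $a$ and $G$ are smooth and even, that $a(p)\ge c/(1+p^2)$ for some $c>0$, and that $G$ increases strictly from $0$ to $\infty$ on $[0,\infty)$. We set $\nu=a(0)$ and require $\lambda=G''(0)>0$. The disorder is made of independent columns of unit width, with linear interpolation along each:
\begin{equation}\label{W}
W(x,y)=\sum_{j\in\mathbb Z}\omega_{ij}\,(1-|y-j|)_+\qquad (i\le x<i+1).
\end{equation}
The $\omega_{ij}\in[0,M]$ are independent copies of a nonconstant random variable $\omega$ whose support contains $0$. The disorder need not be weak or dilute.

\medskip
\noindent\textbf{Theorem 1 (threshold and jump).} \emph{There are constants $v_0,\delta_0>0$ such that, almost surely and for every $x$,}
\[
\liminf_{t\to\infty}\frac{u(x,t)}{t}\ge v_0\quad\text{if }\delta\le0,\qquad\qquad \sup_{t\geq 0}|u(x,t)|<\infty\quad\text{if }0<\delta\le\delta_0 .
\]

The thresholds are thus exactly $f_c^-=-\eta_{\max}$ and $|\overline U_c|=V_\chi/\mu_{\min}$. The front still moves at a finite speed at threshold, whatever the law of the disorder near its extreme value.

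To describe the frozen side, let $u^+(x)=\sup_tu(x,t)$ and $u^-(x)=\liminf_{t\to\infty}u(x,t)$, and define
\[
I(\delta)=-\ln\Prob(\omega\le\delta),\qquad w_\delta=\pi\nu\sqrt{\frac{2}{\lambda\delta}} .
\]
We now assume $I(2\delta)/I(\delta)\to1$ as $\delta\downarrow 0$. This covers an atom at $0$, the uniform law and every power-law edge. The symbol $\sim$ means that the ratio tends to one.

\medskip
\noindent\textbf{Theorem 2 (diverging length and scaling limit).} \emph{There are a deterministic slope $s>0$ and a deterministic length $\xi=\xi(\delta)$ with}
\begin{equation}\label{xi}
\ln\xi\sim\pi\nu\sqrt{\frac{2}{\lambda\delta}}\;I(\delta)\qquad(\delta\downarrow0),
\end{equation}
\emph{such that $u^+(\xi X)/\xi$ and $u^-(\xi X)/\xi$ converge in law, jointly and locally uniformly in $X$, to the same limit}
\begin{equation}\label{S}
S(X)=\min_k\big(Y_k+s|X-X_k|\big).
\end{equation}
\emph{Here $(X_k,Y_k)$ is a Poisson process of unit intensity on $\mathbb R\times(0,\infty)$.}
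\medskip

The transition is therefore of mixed order: the velocity jumps while a length diverges. The limit (\ref{S}) is the geometry proposed in \cite{sa,gueudre}. Theorem 2 derives it, and shows that it is common to all equations (\ref{main}), which enter only through $\xi$ and $s$. It gives
\begin{equation}\label{laws}
\Prob\big(S(0)>Y\big)=e^{-Y^2/s},\qquad \Ex\big[(S(X)-S(0))^2\big]\sim s^2X^2\quad(X\to0),
\end{equation}
so the roughness exponent of the limit is exactly one. The density of teeth in the limit is $\sqrt{\pi s}/2$.

The density $\xi^{-2}$ of pinning centers, however, vanishes faster than any power of $\delta$. It is not the density of slow patches used in \cite{gueudre}. The reason is the curvature term. To turn from a descending facet to a rising one, a static front must pass through small slopes, where $\nu u_{xx}\le\lambda u_x^2/2+\delta$ to leading order. This takes a width $w_\delta$, over nearly all of which the disorder must be close to its extreme value. For Eq.~(\ref{eik}), $w_\delta=\pi l_\chi\sqrt{2V_\chi/\delta}$ with $l_\chi=D_m/V_\chi$, so the asymptotic regime requires $w_\delta$ to be much larger than a pore.

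This is a nonlinear version of a Lifshitz tail \cite{lifshitz}. For a disorder that depends on $x$ only, the Cole-Hopf transformation turns Eq.~(\ref{qkpz}) into a linear localization problem \cite{columnar}. Here the front selects the potential that it sees, and no such reduction is available.

Eq.~(\ref{xi}) also fixes the size dependence of the apparent threshold. Let $\delta_L=\sup\{\delta:u^+(0)\ge L\}$ be the threshold for washing the front down to a depth $L$. In probability, as $L\to\infty$,
\begin{equation}\label{dL}
\delta_L\sim\frac{2\pi^2\nu^2}{\lambda\ln^2L}\times
\begin{cases}\ln^2 p_0&\text{if }p_0=\Prob(\omega=0)>0,\\
(2\tau\ln\ln L)^2&\text{if }\Prob(\omega\le t)=t^{\tau+o(1)}\text{ as }t\downarrow0,\ \tau>0.\end{cases}
\end{equation}
The true threshold is approached only logarithmically.

In conclusion, receding fronts undergo a mixed-order transition governed by rare extended traps, and freeze into a Poisson sawtooth. We do not treat the other two classes of \cite{atis}, nor the time needed to freeze. Unbounded disorder and the transverse flow, which Eq.~(\ref{eik}) omits, are also left open. The proofs follow.

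\newpage
\noindent\textbf{Supplemental Material}

\section*{I.\quad Comparison principle and barriers}

Constants $c,C>0$ do not depend on $\delta$ and may change from line to line. Distances in the plane use the maximum norm. ``With high probability'' (whp) means with probability tending to one. The law of $W$ is invariant under integer translations and under $x\to-x$, so every statement has a mirror version.

Fix $\theta>0$ with $q=\Prob(\omega\ge\theta)>0$, and call the site $(i,j)$ \emph{strong} if $\omega_{ij}\ge\theta$. Column $i$ is the strip $i\le x<i+1$. By Eq.~(\ref{W}),
\begin{equation}\label{strong}
W(x,y)\ge\theta/4\quad\text{if $(i,j)$ is strong, $x$ is in column $i$, and }|y-j|\le3/4 .
\end{equation}
We take $0\le\delta\le\delta_0$ with $\delta_0$ small, so that $W/2-\delta\le\Phi_\delta\le W-\delta$. We also fix an integer $K\ge1$ with $G(K)>M$.

Put $A(p)=\int_0^pa$ and read $a(u_x)u_{xx}$ as $\partial_xA(u_x)$. Solutions are weak solutions that are Lipschitz in $x$, uniformly on bounded time intervals. They exist for Lipschitz initial data by the classical theory \cite{lsu}, after smoothing $\Phi_\delta$ in $x$. The gradient bound needed to remove the smoothing is Kruzhkov's (see \cite{ac}). At short distances $u(x,t)-u(x',t)$ stays below a concave function $\varphi(|x-x'|)$ with $2a(\varphi')\varphi''=-2\sup|\Phi_\delta|-1$. The range of $\varphi$ can be made as large as needed, because $\int^\infty p\,a(p)\,dp=\infty$.

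Subsolutions and supersolutions in this class obey the comparison principle on any interval. To see this, test their difference against its positive part times $e^{-|x|}$. On bounded sets $A'$ is bounded below and $G$ is Lipschitz, and $\Phi_\delta$ is Lipschitz in $y$, so Gronwall's lemma applies. In particular $u$ is nonincreasing in $\delta$.

A \emph{barrier} is a function $g$ on an interval with $|g'|\le K$ and, as distributions,
\begin{equation}\label{bar}
\big(A(g')\big)'\le G(g')-\Phi_\delta(x,g).
\end{equation}
It is a stationary supersolution. Since $A(g')-Cx$ is nonincreasing, the slope has one-sided limits and jumps only downward. Events that assert the existence of a barrier with given Borel properties are analytic, hence measurable after completion. We use four facts.

(B1) Lines of slope $\pm K$ are barriers. Two barriers that meet can be joined if the slope does not jump upward. In particular, the minimum of a barrier and a line of slope $\pm K$ is a barrier.

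(B2) A barrier for $\delta$ is a barrier for every larger $\delta$. A uniform limit of barriers for $\delta_k\to\delta$ is a barrier for $\delta$, since semiconcavity makes the slopes converge almost everywhere.

(B3) For $\delta>0$ put $\Theta_\delta(p)=\int_0^pa/(G+\delta)$. The chain rule applied to Eq.~(\ref{bar}) gives
\begin{equation}\label{phase}
\big(\Theta_\delta(g')\big)'\le1-\frac{W(x,g)}{2\,(G(g')+\delta)}\le1 .
\end{equation}
By dominated convergence, as $\delta\downarrow0$,
\begin{equation}\label{arctan}
2\Theta_\delta(K)\sim w_\delta,\qquad \Theta_\delta(P\sqrt\delta)/w_\delta\to\pi^{-1}\arctan\big(P\sqrt{\lambda/2}\big).
\end{equation}

(B4) For $\delta=0$, a barrier with positive final slope is increasing. Indeed it satisfies Eq.~(\ref{phase}) for all $\delta>0$, and $\Theta_\delta(p)\to\infty$ for every $p>0$. Its slope therefore cannot pass from a value $\le0$ to a positive one.

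\section*{II.\quad Front velocity at the threshold}

\subsection*{A.\quad Spreading the force of the strong sites}

\noindent\textbf{Lemma 1.} \emph{There are $\kappa\in(0,1/8]$ and $\gamma>0$ with the following property. Divide the columns into consecutive blocks of $R\ge1$ columns, and mark one column in each block. Then there is $\phi\in C^{1,1}$, with $-\kappa\le\phi\le0$ and $|\phi'|\le\kappa/R$, such that $\zeta=g+\phi$ satisfies}
\begin{equation}\label{corr}
a(\zeta')\zeta''-G(\zeta')+\tfrac{\theta}{8}\,\mathbf 1_{\rm marked}\ge\gamma/R^2
\end{equation}
\emph{almost everywhere, whenever $|g'|\le\kappa/R$ and $|g''|\le\kappa/(2R^2)$.}

\emph{Proof.} Consider two successive centers of marked columns, at a distance $d\le2R$. Between them put $\phi''=-\kappa(d-1)/R^2$ on the two marked half columns and $\phi''=\kappa/R^2$ elsewhere. Start with $\phi=\phi'=0$ at the first center. By symmetry $\phi=\phi'=0$ also at the second, and the bounds on $\phi$ and $\phi'$ hold. Thus $|\zeta'|\le2\kappa/R$. For small $\kappa$, the left side of Eq.~(\ref{corr}) is at least $(\nu\kappa/4-C\kappa^2)/R^2$ off the marked columns, and at least $\theta/8-C\kappa$ on them. Take $\kappa$ small and $\gamma=\nu\kappa/8$. $\square$

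Fix a smooth $\psi:[-1,1]\to[0,9/8]$, equal to $9/8$ on $[-1/2,1/2]$ and to $0$ at $\pm1$. Fix also a smooth monotone step from $0$ to $1$ on $[0,1]$, constant near both ends. Choose an integer $\Lambda\ge2$ so large that both functions, stretched horizontally by $\Lambda R$, satisfy the conditions on $g$ in Lemma 1 for every $R$.

\subsection*{B.\quad Ballistic motion for $\delta\le0$}

By monotonicity it suffices to take $\delta=0$. Zero is then a subsolution, so $u$ is nondecreasing in time.

Let $R(i,j)$ be the least $R$ such that each of the $2\Lambda$ blocks of length $R$ in $[i-\Lambda R,i+\Lambda R]$ contains a strong site of row $j$. Then $\Prob(R(i,j)>r)\le2\Lambda(1-q)^r$, and different rows are independent. With $R=R(i,j)$, mark one such column per block and set
\[
\zeta(x,t)=j-\frac12+\phi(x)+\frac{t}{t_R}\,\psi\Big(\frac{x-i}{\Lambda R}\Big),\qquad 0\le t\le t_R=\frac{9R^2}{8\gamma}.
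\]
Since $|\zeta-j|\le5/8$, Eqs.~(\ref{strong}) and (\ref{corr}) show that $\zeta$ is a subsolution. It is at most $j-1/2$ at $t=0$ and at both ends of the interval. At time $t_R$ it is at least $j+1/2$ on $[i-1,i+1]$.

Let $T(i,j)$ be the first time at which $u\ge j+1/2$ on $[i-1,i+1]$. Then $T(i,-1)=0$, and comparison gives
\[
T(i,j)\le C R(i,j)^2+\max_{|i'-i|\le\Lambda R(i,j)}T(i',j-1).
\]
Hence $T(0,n-1)\le C\max\sum_{j=0}^{n-1}R(i_j,j)^2$. The maximum is over paths with $i_{n-1}=0$ and $|i_{j-1}-i_j|\le\Lambda R(i_j,j)$. We bound it by the level-by-level count used for greedy lattice animals \cite{animals}.

First choose $c>0$ with $Z=\Ex[(2\Lambda R+1)e^{cR}]<\infty$. Conditioning row by row, the expected sum of $e^{c\sum R}$ over all paths is at most $Z^n$. So, outside an event of probability $e^{-n}$, every path has total horizontal variation at most $C_1n$, with $C_1$ an integer.

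Next, the number of ways to choose $m\le n$ points in distinct rows, with horizontal variation at most $C_1n$ starting from column $0$, is at most
\[
\binom nm2^m\binom{C_1n+m}{m}\le(C_2n/m)^{2m}.
\]
Put $q_r=\Prob(R\ge r)$ and $m_r=\lceil eC_2n\sqrt{q_r}+\sqrt n\,\rceil$. The probability that some such choice of $m_r$ points has $R\ge r$ at all its points is at most $e^{-2m_r}\le e^{-2\sqrt n}$. Also, $R\le\ln^2n$ throughout the accessible rectangle, outside events of summable probability. By the Borel-Cantelli lemma, for all large $n$ and all paths,
\[
\sum_jR(i_j,j)^2\le\sum_{r\le\ln^2n}2r\,m_r\le Cn .
\]
The same holds for every base point, with the same $C$. This proves the first half of Theorem 1.

\subsection*{C.\quad A floor for small positive $\delta$}

When $\delta>0$ the depth can decrease, so we need a bound from below. We use Lipschitz percolation, as in \cite{dds}. Call $(k,m)\in\mathbb Z^2$ good if each of the $\Lambda$ blocks of length $R$ in $[k\Lambda R,(k+1)\Lambda R]$ contains a column whose sites in rows $m-1,m,m+1$ are all strong. These events have a fixed range of dependence, and their probability tends to $1$ as $R\to\infty$. For large $R$ they therefore dominate independent percolation of any prescribed density below one \cite{lss}.

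In independent percolation of density close to one, there is almost surely a sequence of open sites $(k,m_k)$ with $m_k\le-1$, $|m_{k+1}-m_k|\le1$ and $\Prob(|m_k|>n)\le Ce^{-cn}$ \cite{lip}. Fix $R$ large enough for such a sequence of good sites to exist. Interpolate the values $m_k$ at the points $k\Lambda R$ by the stretched steps, and add the function $\phi$ of Lemma 1. By Eqs.~(\ref{strong}) and (\ref{corr}), the result $\underline u$ is a stationary subsolution for all $\delta\le\gamma/R^2$. We take $\delta_0\le\gamma/R^2$. Then $u\ge\underline u$, $|\underline u'|\le K$, and
\begin{equation}\label{floor}
-C_\omega\ln(2+|x|)\le\underline u(x)\le0 ,
\end{equation}
where $C_\omega$ is almost surely finite and does not depend on $\delta$.

\section*{III.\quad Traps}

\subsection*{A.\quad Pinning for $\delta>0$}

A \emph{trap} is a barrier on a bounded interval with initial slope $-K$ and final slope $K$. By (B1) it extends to the whole line.

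Fix $\eps\in(0,1)$, and let $g$ solve $a(g')g''=G(g')+(1-\eps)\delta$ while its slope runs from $-K$ to $K$. This convex curve has width $2\Theta_{(1-\eps)\delta}(K)$ and height $O(\ln(1/\delta))$. It is a trap if $W\le\eps\delta$ along it. In a column where $g$ meets no integer level, $W(x,g)$ involves only two sites. So it suffices that
\begin{equation}\label{count}
4\Theta_{(1-\eps)\delta}(K)+O(\ln(1/\delta))
\end{equation}
given sites have $\omega\le\eps\delta$, which has positive probability. Almost surely this occurs for some translate of $g$ lying above $y=0$. Its extension bounds $u$ from above for all time. Together with Eq.~(\ref{floor}), this completes the proof of Theorem 1.

Let $\tilde u$ be the solution started from $\underline u$. It is nondecreasing in time and lies below $u$. On the half-line $x\ge x_0$ and for $t\le t_0$, it lies below the barrier $\tilde u(x_0,t_0)+K(x-x_0)$. With the mirror statement this gives $|\tilde u_x|\le K$. Hence $\tilde u$ increases, locally uniformly, to a limit $u_\infty$.

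Since $\tilde u_t\ge0$, we have $\partial_xA(\tilde u_x)\ge-C$, so the slopes converge almost everywhere. Averaging the equation over $[t,t+1]$ and letting $t\to\infty$ shows that $u_\infty$ is a stationary solution. Thus
\begin{equation}\label{uinf}
u_\infty\text{ is a $C^1$ barrier, and}\quad \underline u\le u_\infty\le u^-\le u^+ .
\end{equation}

\subsection*{B.\quad Probability of a trap}

From now on $I(2\delta)\sim I(\delta)$. Since $I$ is monotone, $I(C\delta)\sim I(\delta)$ for every $C>0$, and $I(\delta)=\delta^{-o(1)}$. Put $N=\lceil1/\delta\rceil$. For $z=(z_1,z_2)\in\mathbb Z^2$, let $E_z$ be the event that some trap of width at most $3N^3$ starts in the square $z+[0,1]^2$.

\medskip
\noindent\textbf{Lemma 2.} \emph{As $\delta\downarrow0$, $-\ln\Prob(E_0)\sim2w_\delta I(\delta)$.}

\emph{Proof.} The lower bound on $\Prob(E_0)$ follows from Eqs.~(\ref{count}) and (\ref{arctan}), letting $\delta\downarrow0$ and then $\eps\downarrow0$.

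For the upper bound, let $g$ be a trap realizing $E_0$, and put $w=2\Theta_\delta(K)$. The function $\Theta_\delta(g')$ goes from $-w/2$ to $w/2$ and rises at a rate at most one. Fix an integer $k\ge3$ and cut this range into $2k$ bands of width $d=w/(2k)$.

For the band $[\beta-d,\beta]$, let $x_\beta$ be the first point at which $\Theta_\delta(g')$ reaches $\beta$, and let $J=[x_\beta-d,x_\beta]$. The rate bound shows that these intervals lie in the domain of $g$ and do not overlap. It also shows that $\Theta_\delta(g')$ stays in the band on $J$.

Discard the two outer bands and the two central ones. On each remaining $J$, Eq.~(\ref{arctan}) shows that $g'$ has a constant sign and that $c_k\sqrt\delta\le|g'|\le C_k\sqrt\delta$. The increment of $\Theta_\delta(g')$ over $J$ is nonnegative, so Eq.~(\ref{phase}) gives
\begin{equation}\label{intW}
\int_JW(x,g)\,dx\le C_k\,\delta\,d .
\end{equation}

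On $J$ the function $g$ is monotone and varies by at most $C_k$. Fix a small $\eps>0$. For $\eps'=\eps'(k,\eps)$ small enough, $g$ is within $\eps'$ of an integer on a set of length at most $\eps d/4$, made of at most $C_k$ intervals. A column $i$ contained in $J$ and avoiding this set contributes at least $\eps'(\omega_{ij}+\omega_{i,j+1})$ to Eq.~(\ref{intW}), where $j=\lfloor g(i)\rfloor$. By Markov's inequality, for small $\delta$, at least $(1-\eps)d$ columns of $J$ have
\[
\omega_{ij}\le C'\delta\quad\text{and}\quad\omega_{i,j+1}\le C'\delta,\qquad C'=C'(k,\eps).
\]

We now count the possible sets of sites. The columns contained in the intervals $J$, and the monotone sequences $\lfloor g(i)\rfloor$ on them, can be chosen in at most $N^{C_k}$ ways, since each sequence has a bounded number of steps. The exceptional columns can be chosen in at most $(e/\eps)^{\eps w}$ ways. Therefore
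\[
\Prob(E_0)\le N^{C_k}(e/\eps)^{\eps w}\exp\big[-2(1-\eps)(1-2/k)\,w\,I(C'\delta)\big].
\]
For small $\delta$, $I$ is bounded away from zero, and $\ln N=o(w)$. Let $\delta\downarrow0$, then $\eps\downarrow0$ and $k\to\infty$. $\square$

\subsection*{C.\quad Poisson statistics and the length $\xi$}

The event $E_z$ depends only on sites within distance $\Delta=3KN^3+3$ of $z$. Call $z$ a \emph{tip} if $E_z$ occurs and $E_{z'}$ fails for every lexicographically earlier $z'$ within distance $4\Delta$. Define
\[
\rho=\Prob(0\text{ is a tip}),\qquad \xi=\rho^{-1/2},\qquad \pi_0=\Prob(E_0).
\]

Suppose that $E_z$ occurs and that no $E_{z'}$ occurs with $2\Delta<|z'-z|\le6\Delta$. Then the first $z''$ within $2\Delta$ of $z$ for which $E_{z''}$ occurs is a tip. Events $E_z$ more than $2\Delta$ apart are independent, so $\pi_0-C\Delta^2\pi_0^2\le C\Delta^2\rho$. By Lemma 2, $\Delta^2\pi_0\to0$, and hence $\rho\le\pi_0\le C\Delta^2\rho$. This proves Eq.~(\ref{xi}). In particular $\ln\xi=N^{1/2+o(1)}$, so for all fixed $c,C>0$,
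\begin{equation}\label{scales}
N^C/\xi\to0,\qquad \xi^Ce^{-cN}\to0 .
\end{equation}

A \emph{window} is a square $[-B\xi,B\xi]^2$ with $B$ fixed. The expected number of pairs $z,z'$ in a window for which $2\Delta<|z-z'|\le10\Delta$ and both $E_z,E_{z'}$ occur is at most $C\xi^2\Delta^2\pi_0^2\le C\Delta^6\rho\to0$.

We use the following form of the Chen-Stein theorem \cite{agg}. Suppose that each of finitely many events is independent of all those outside its neighborhood. Let $b_1$ be the sum of the products of probabilities over neighboring pairs, including equal ones. Let $b_2$ be the sum of the joint probabilities over distinct neighboring pairs. Then the indicators are within $C(b_1+b_2)$, in total variation, of independent Poisson variables with the same means.

For tips we take neighborhoods of radius $10\Delta$. Two tips are never within $4\Delta$ of each other, so $b_1$ and $b_2$ tend to zero by the preceding estimate. The tips, rescaled by $\xi$, thus converge to a Poisson process of unit intensity.

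\section*{IV.\quad Slope of the facets}

We need a lower bound on the slope of every static facet, and a barrier that attains this bound. The construction is modeled on the edge speed of oriented percolation \cite{durrett}. The added difficulty is that two barriers cannot be joined if the slope would jump upward.

\subsection*{A.\quad Flat and steep barriers}

\noindent\textbf{Lemma 3.} \emph{Let $\delta=0$. There is $\sigma\in(0,1)$ such that, for integer $m$, the probability that some barrier on $[0,m]$ has $g(0)\in[0,1]$ and $\int_0^m|g'|\le\sigma m$ is at most $Ce^{-cm}$.}

\emph{Proof.} Use $n=\lfloor m/R\rfloor$ blocks of $R$ columns, and take $\sigma\le1/(32R)$. For large $m$ the total variation of $g$ is at most $n/16$. So at most $n/4$ blocks carry a variation above $1/4$.

Let $j_k$ be the integer nearest to $g$ at the start of block $k$. Then $\sum|j_{k+1}-j_k|\le2n$, which leaves at most $2\cdot16^n$ sequences. For a given sequence, the probability that at least half of the blocks have no strong site in their row $j_k$ is at most $2^n(1-q)^{Rn/2}$. Fix $R$ so large that this happens for no sequence, outside an event of probability $Ce^{-n}$.

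Then at least $n/4$ blocks have both a strong site in row $j_k$ and a variation at most $1/4$. Eq.~(\ref{strong}) gives $\int_0^mW(x,g)\,dx\ge\theta m/(32R)$. But Eq.~(\ref{bar}) bounds this integral by $2A(K)+C\sigma m$. This is impossible for small $\sigma$ and large $m$. $\square$

Since $\int_0a/G=\infty$, we can choose $\sigma'\in(0,\sigma)$ and decrease $\delta_0$ so that $\Theta_{\delta_0}(\sigma)-\Theta_{\delta_0}(\sigma')\ge1$. Then (B2) and (B3) give:

(B5) If a barrier has slope above $\sigma$ somewhere in $[m,m+1]$, its slope at $m$ is at least $\sigma'$.

\medskip
\noindent\textbf{Lemma 4.} \emph{There are an integer $L_0$ and $c>0$ with the following property, for $0\le\delta\le\delta_0$. For each $m$ in a finite set of integers, let $\mathcal B_m$ be a set of barriers ending at $x=m$ with slope at least $\sigma'$. Suppose that $\mathcal B_m$ is determined by the disorder in $x<m$. Then, with probability at least $1-e^{-cn}$, either fewer than $n$ of these sets are nonempty, or a member of some $\mathcal B_m$ extends to a barrier with final slope $K$ at $m+L_0$.}

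\emph{Proof.} Choose $L_0$ with $K\max_{[0,K]}a\le L_0G(\sigma')/2$. Take a member of $\mathcal B_m$ ending at a height in $[j,j+1]$. Continue it with a slope that grows linearly from $\sigma'$ to $K$ over the length $L_0$. The result is a barrier if $\omega\le G(\sigma')/2$ at all sites of columns $m,\dots,m+L_0-1$ and rows $j,\dots,j+KL_0+1$. Choose $j$ from the disorder in $x<m$. Conditionally on that disorder, the attempt succeeds with a fixed positive probability.

Scan from left to right, make an attempt at the first nonempty set, skip $L_0$ columns, and repeat. If $n$ sets are nonempty, at least $n/L_0$ attempts are made. Each uses columns that have not yet been examined. $\square$

\subsection*{B.\quad Matching bounds on the slope}

A \emph{flank} is a barrier with $g'\ge-\sigma$. For an integer $n$, define
\[
Y_\delta(n)=\min\{g(n):\ g\text{ is a flank on }[0,n],\ g(0)\ge0\}\in[-\sigma n,Kn].
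\]
The minimum is attained by (B2). Every competitor for $Y_\delta(m+n)$ has $g(m)\ge\lfloor Y_\delta(m)\rfloor$, and the columns beyond $m$ are independent of this value. Hence
\begin{equation}\label{super}
\lfloor Y_\delta(m+n)\rfloor\ge\lfloor Y_\delta(m)\rfloor+\lfloor Y'_\delta(n)\rfloor ,
\end{equation}
where $Y'_\delta(n)$ is a copy of $Y_\delta(n)$ independent of the disorder in $x<m$. By superadditivity we may define
\[
s=\lim_{n\to\infty}\frac{\Ex\lfloor Y_0(n)\rfloor}{n}=\sup_n\frac{\Ex\lfloor Y_0(n)\rfloor}{n}\le K .
\]

\noindent\textbf{Lemma 5.} \emph{We have $s\ge\sigma$. For each $\eps>0$ there are $c,C>0$ such that:}\\
\emph{(a) for all small $\delta\ge0$ and all $m$, $\Prob\big(Y_\delta(m)\le(s-\eps)m\big)\le Ce^{-cm}$;}\\
\emph{(b) for each $r\geq0$, with probability at least $1-Ce^{-cr}$, there is an increasing barrier for $\delta=0$ on $[0,\infty)$ with $g(0)=0$ and $g(x)\le(s+\eps)x+r$ for all $x$.}

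\emph{Proof of (a).} For fixed $n$, (B2) shows that $Y_\delta(n)$ increases to $Y_0(n)$ as $\delta\downarrow0$. We can therefore fix $n$ such that $\Ex\lfloor Y_\delta(n)\rfloor\ge(s-\eps/2)n$ for all small $\delta$. Iterating Eq.~(\ref{super}) bounds $Y_\delta(m)$ from below by a sum of $\lfloor m/n\rfloor$ independent copies of $\lfloor Y_\delta(n)\rfloor$, minus $\sigma n$. Hoeffding's inequality gives (a).

\emph{Proof of (b) and of $s\geq\sigma$.} Set $\delta=0$. Part (a) and the bound $\Ex Y_0(n)\le sn+1$ imply $Y_0(n)/n\to s$ in probability. Let $g$ attain $Y_0(n)$. It satisfies $|g|\le2Kn$.

Apply Lemma 3 at the $O(n^2)$ possible starting squares. Whp, every subinterval of $[0,n]$ with integer endpoints and length $\lceil\ln^2n\rceil$ contains a point where $|g'|>\sigma$. There $g'>\sigma$, since $g$ is a flank. By (B5), $g$ has slope at least $\sigma'$ at $n^{1/3}$ or more integers $m\in[n-\sqrt n,n-L_0]$.

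For $m$ in this range, let $\mathcal B_m$ be the set of barriers on $[0,m]$ with $g(0)\ge0$, $g(m)\le(s+\eps)n$ and final slope at least $\sigma'$. Whp at least $n^{1/3}$ of these sets are nonempty. By Lemma 4, whp some member extends to slope $K$, and we continue it along a line up to $x=n$.

Call a barrier on $[0,n]$ with $g(0)\ge0$ and final slope $K$ a \emph{link}. We have shown that whp there is a link with $g(n)\le(s+2\eps)n$. Links are increasing by (B4), so this one has $\int|g'|\le(s+2\eps)n$ and starts in one of $O(n)$ squares. Lemma 3 then forces $s+2\eps>\sigma$. Hence $s\ge\sigma$.

Let $H$ be the least integer such that some link has $g(n)\le H$. The line $Kx$ is a link, so $0\le H\le Kn$. We can thus fix $n$ with $\Ex H\le(s+3\eps)n$.

Links can be chained. Suppose that a barrier ends at $(kn,y)$ with slope $K$, where $y\le y_k$ and $y_k$ is an integer determined by the disorder in $x<kn$. Choose a link that realizes $H$ in the disorder seen from $(kn,y_k)$. Continue the barrier by the minimum of this link and the line $y+K(x-kn)$. By (B1) the result is a barrier. It ends with slope $K$, at a height at most $y_{k+1}=y_k+H_k$, where the $H_k$ are independent copies of $H$.

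Starting from $y=y_0=0$, Hoeffding's inequality summed over $k$ gives (b) with $4\eps$ in place of $\eps$. $\square$

\section*{V.\quad From traps to the sawtooth}

Define
\[
S_\delta(x)=\min\{z_2+s|x-z_1|:\ z\text{ is a tip},\ z_2>0\}.
\]
By Sec.~III C, $S_\delta(\xi X)/\xi$ converges in law to $S(X)$, locally uniformly. It remains to prove that, for every $B$,
\begin{equation}\label{goal}
\xi^{-1}\sup_{|x|\le B\xi}|u^\pm(x)-S_\delta(x)|\to0\quad\text{in probability}.
\end{equation}
By tightness we may restrict to the event that $S_\delta\le B_1\xi$ on $[-B\xi,B\xi]$, with $B_1$ large and fixed. Fix $0<\eps<\min(1,s/4)$. Below, $C$ may depend on $B$ and $B_1$, but not on $\eps$.

In any window, the following properties and their mirror versions hold whp. The first follows from Sec.~III C. The others follow from Lemma 5, a union bound and Eq.~(\ref{scales}).

(W1) Every $z$ for which $E_z$ occurs is within $2\Delta$ of a tip. No tip has $|z_2|\le\sqrt\xi$.

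(W2) From every lattice point there starts a barrier as in Lemma 5(b), with $r=N$.

(W3) Every flank over an interval with integer endpoints and length $m\le N^3$ rises by at least $(s-\eps)m-CN$. For $m<N$ this is automatic.

In addition, $C_\omega\le\xi^{1/4}$ whp in Eq.~(\ref{floor}).

\subsection*{A.\quad Upper bound}

Let $|x|\le B\xi$, and let the tip $z$ attain $S_\delta(x)$. It lies in a fixed window, so $z_2>\sqrt\xi$ and its trap lies above $y=0$. Extend the trap by lines of slope $\pm K$. On each side, choose a lattice point just above the line and within $C\Delta$ of $z$. Beyond it, replace the line by its minimum with the barrier of (W2).

By (B1) and (B2), this gives a positive barrier on $\mathbb R$. Comparison yields
\begin{equation}\label{upper}
u^+(x)\le z_2+(s+\eps)|x-z_1|+C\Delta\le S_\delta(x)+C\eps\xi .
\end{equation}

\subsection*{B.\quad Lower bound}

Let $x_0$ be an integer with $|x_0|\le B\xi$, and put $s'=s-2\eps$. Let $x_*$ minimize $u_\infty(x)+s'|x-x_0|$ over the integers. By Eqs.~(\ref{floor}), (\ref{uinf}) and (\ref{upper}), the minimum exists, $|x_*|\le C\xi$, and $-\xi^{1/3}\le u_\infty(x_*)\le C\xi$. With $r=N^3$, minimality and the triangle inequality give
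\begin{equation}\label{min}
u_\infty(x_*\pm r)\ge u_\infty(x_*)-s'r .
\end{equation}
We show that there is a tip close to $(x_*,u_\infty(x_*))$.

\emph{Step 1: the front turns near $x_*$.} Suppose that the slope of $u_\infty$ exceeds $\sigma$ in fewer than $N$ of the unit intervals of $[x_*,x_*+r]$. Removing these leaves at most $N$ intervals, of total length at least $r-N$. On each of them $u_\infty$ is the mirror image of a flank. By (W3),
\[
u_\infty(x_*+r)-u_\infty(x_*)\le-(s-\eps)(r-N)+CN^2 .
\]
This contradicts Eq.~(\ref{min}) for large $N$. By (B5), therefore, $u_\infty'\ge\sigma'$ at $N$ or more integers of $[x_*,x_*+r)$. By symmetry, $u_\infty'\le-\sigma'$ at $N$ or more integers of $(x_*-r,x_*]$.

\emph{Step 2: the turn yields a trap.} We apply Lemma 4, with $n=N$, to two families attached to every lattice point $z$ of a large window.

In the first family, $z_1<m\le z_1+2r$. The set $\mathcal B_m$ consists of the barriers on $[z_1,m]$ that have $g(z_1)\in[z_2,z_2+1]$, final slope at least $\sigma'$, and $g'(k^+)\le-\sigma'$ at $N$ or more integers $k<m$.

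The second family is used with the mirror version of the lemma, and has $z_1-2r-L_0\le k<z_1$. The set $\mathcal B_k$ consists of the barriers on $[k,z_1]$ that have initial slope at most $-\sigma'$, $g(z_1)\in[z_2,z_2+1]$, and final slope $K$.

Each set is determined by the disorder on the required side. By Eq.~(\ref{scales}), whp the conclusion of Lemma 4 holds for all these families at once.

Take $z=(x_*-r,\lfloor u_\infty(x_*-r)\rfloor)$. By Step 1, restrictions of $u_\infty$ make at least $N$ sets of the first family nonempty. So there is a barrier that ends with slope $K$, at an integer not exceeding $x_*+r+L_0$, and has slope at most $-\sigma'$ at $N$ or more integers. Its restrictions make at least $N$ sets nonempty in the second family attached to its endpoint. One member of these sets therefore extends leftward to slope $-K$.

The result is a trap of width at most $2r+2L_0\le3N^3$, within distance $C\Delta$ of $(x_*,u_\infty(x_*))$.

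\emph{Step 3: conclusion.} By (W1) there is a tip $z^*$ within $C\Delta$ of $(x_*,u_\infty(x_*))$. Its height exceeds $-\sqrt\xi$, so by (W1) it is positive. Hence
\[
u_\infty(x_0)\ge u_\infty(x_*)+s'|x_*-x_0|\ge z_2^*+s|x_0-z_1^*|-C\eps\xi\ge S_\delta(x_0)-C\eps\xi .
\]
Both $u_\infty$ and $S_\delta$ are $K$-Lipschitz, so the bound extends to noninteger $x_0$. With Eqs.~(\ref{uinf}) and (\ref{upper}), and since $\eps$ is arbitrary, this proves Eq.~(\ref{goal}) and Theorem 2.

\section*{VI.\quad Roughness and apparent threshold}

The event $S(0)>Y$ means that a triangle of area $Y^2/s$ contains no Poisson point. This gives the first part of Eq.~(\ref{laws}). A Poisson point at height $Y$ lies on the graph of $S$ exactly when the same triangle below it is empty. The density of teeth is thus $\int_0^\infty e^{-Y^2/s}dY=\sqrt{\pi s}/2$. The function $S$ is $s$-Lipschitz, and almost surely has slope $\pm s$ near $0$. Dominated convergence gives the second part of Eq.~(\ref{laws}).

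Finally, let $\delta_L^*$ be the right side of Eq.~(\ref{dL}). In the two cases, $I(\delta)\to\ln(1/p_0)$ and $I(\delta)\sim\tau\ln(1/\delta)$ respectively. Eq.~(\ref{xi}) then gives
\[
\ln\xi\big((1\pm\eps)\delta_L^*\big)\sim(1\pm\eps)^{-1/2}\ln L .
\]
Since $0<S(0)<\infty$ almost surely, Theorem 2 shows that whp $u^+(0)<L$ at $(1+\eps)\delta_L^*$ and $u^+(0)>L$ at $(1-\eps)\delta_L^*$. Monotonicity in $\delta$ gives Eq.~(\ref{dL}).

\end{document}
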